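\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Wave operator by a direct contraction]{A direct construction of the wave operator for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the equation
\[
i\pd_t u+\pd_x^2u+i|u|^{2\si}\pd_xu=0,\qquad (t,x)\in\R\times\R,
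\]
has wave operators on all of $H^1(\R)$. Bai and Shen proved this for integers $\si\ge3$ with a gauge transformation and a normal form. We need neither, and we cover every real $\si\ge2$, with uniqueness among all solutions that are continuous in $H^1$.

The key observation is that the maximal function norm of a free wave of any size is small near infinite time. The final data problem is then a contraction at the level of $H^{1/2}$, where the only nonlinear estimate is H\"older's inequality. Translation invariance lifts the solution to $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the final data problem for the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gdnls}\tag{gDNLS}
i\pd_t u+\pd_x^2u+i|u|^{2\si}\pd_xu=0,
\end{equation}
where $\si>0$ and $u$ is a complex function of $(t,x)\in\R\times\R$. Given $V_\pm\in H^1(\R)$, one looks for a solution such that
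\begin{equation}\label{final}
\|u(t)-e^{it\pd_x^2}V_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty.
\end{equation}
The symmetry $u\mapsto\lambda^{1/(2\si)}u(\lambda^2t,\lambda x)$ singles out the critical regularity $\frac12-\frac1{2\si}$. It also preserves the norm of $L_x^{2\si}L_t^\infty$, which is central in what follows.

For $\si=1$ the equation is gauge equivalent to the derivative NLS, a model for Alfv\'en waves. Its local theory is due to N.~Hayashi and Ozawa \cite{HO92} in $H^1$ and to Takaoka \cite{Tak} in $H^{1/2}$, and Bahouri and Perelman \cite{BaPe} showed that all $H^{1/2}$ solutions are global. Modified wave operators were constructed in \cite{HO94}.

For higher powers, local well-posedness in $H^{1/2}$ was obtained by Hao \cite{Hao} for $\si\ge\frac52$, and by Santos \cite{San} for small data and $\si>1$. M.~Hayashi and Ozawa \cite{HO16} treated $H^1$ data for $\si\ge1$. Fukaya, Hayashi and Inui \cite{FHI} gave a variational criterion for global existence.

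As for scattering, Bai, Wu and Xue \cite{BWX} used local smoothing and maximal function estimates to show that small solutions scatter when $\si\ge2$. For $\si<2$ they found solitary waves that are arbitrarily small in $H^1$. Bai and Shen \cite{BS} then constructed the wave operators for all $H^1$ final data and all integers $\si\ge3$. Later, Phan \cite{Phan} used a gauge-transformed system to treat real $\si>2$, for final data in $H^3\cap W^{2,1}$ and with uniqueness in a narrower class. Our purpose is to give a simpler proof of the theorem of Bai and Shen.

\subsection{Main results}
By an $H^1$ solution on an interval $I$ we mean a function in $C(I;H^1(\R))$ that satisfies \eqref{gdnls} in the sense of distributions. The following notion is the one used in \cite{BS}.

\begin{definition}\label{def}
The wave operator exists for the final data $V_+\in H^1(\R)$ if, for some $T>0$, exactly one $H^1$ solution on $[T,+\infty)$ satisfies \eqref{final}. For $V_-$, the interval is $(-\infty,-T]$.
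\end{definition}

\begin{thm}\label{main}
Let $\si\ge2$ be a real number. Then the wave operator for \eqref{gdnls} exists for all final data $V_\pm\in H^1(\R)$.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item The case of integers $\si\ge3$ is the main theorem of \cite{BS}. The range $\si\ge2$ is the same as for small data scattering in \cite{BWX}.
\item Uniqueness is unconditional: no space-time bound is assumed on a competing solution.
\item Beyond textbook analysis, the proof relies only on the classical estimates for the free group in Lemma \ref{classical}. It uses no well-posedness theorem and no conservation law for \eqref{gdnls}.
\end{enumerate}
\end{remark}

\subsection{The main difficulty and our methods}\

$\bullet$ \textit{Main difficulty.} Local smoothing recovers the derivative in the nonlinearity through the inequality
\[
\big\||u|^{2\si}u_x\big\|_{L_x^1L_t^2}\le\|u\|_{L_x^{2\si}L_t^\infty}^{2\si}\|u_x\|_{L_x^\infty L_t^2}.
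\]
To obtain a contraction, the first factor has to be small. For the Cauchy problem this restricts the data, because $\|u\|_{L_x^{2\si}L_t^\infty}\ge\|u(0)\|_{L^{2\si}}$ however short the time interval is; compare \cite[Section 3]{BuPl}. In \cite{BS} these norms are set aside for the final data problem as well, on account of their infinite exponents. They are replaced by a gauge transformation, a truncated normal form, multilinear multiplier estimates and an approximation by Cauchy problems.

$\bullet$ \textit{Smallness at infinity.} In fact the obstruction is absent at infinite time. The function $\sup_{t\ge T}|e^{it\pd_x^2}V_+|$ decreases to zero as $T\to\infty$, by dispersion. It lies in $L^{2\si}_x$, by the maximal function estimate. So its norm tends to zero, by dominated convergence. The smoothing norm only needs to stay bounded.

$\bullet$ \textit{From $H^{1/2}$ to $H^1$.} We never differentiate the nonlinearity. The contraction gives a Lipschitz bound in $H^{1/2}$, and we apply it to the solution and its spatial translates. Integrating over the translations supplies the missing half derivative. The same Lipschitz bound gives uniqueness.

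Our work space and the H\"older splitting in Lemma \ref{nonlinear} are those of \cite{BWX} at regularity $\frac12$, and the method goes back to Kenig, Ponce and Vega \cite{KPV93}. Fixed points at infinity were used to construct large data wave operators for generalized KdV equations by C\^ote \cite{Cote} and by Farah and Pastor \cite{FP}. Deducing regularity from a Lipschitz bound and translation invariance is familiar from scalar conservation laws, and is close to nonlinear interpolation \cite{Tar,BoSc}.

\subsection{Organization of the paper}
Section 2 contains the linear estimates and the smallness lemma. Section 3 contains the two nonlinear lemmas. Theorem \ref{main} is proved in Section 4.

\section{Preliminary}

\subsection{Notations}
Fix $\si\ge2$. We write
\[
S(t)=e^{it\pd_x^2},\qquad D=|\pd_x|,\qquad M\varphi=\sup_{t\in\R}|S(t)\varphi|,\qquad F(u)=|u|^{2\si}u_x .
\]
The letter $I$ stands for an interval $[a,b]$ or $[a,\infty)$, and in the second case we put $b=\infty$. Mixed norms are taken over $I\times\R$, with the inner norm written on the right. Implicit constants may depend on $\si$ and on the exponents, but not on $I$ unless this is indicated. We set
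\[
\cD G(t)=\int_t^bS(t-s)G(s)\dd s,\qquad t\in I.
\]
The equation reads $(\pd_t-i\pd_x^2)u=-F(u)$, and $F$ is continuous from $H^1$ to $L^2$. Hence an $H^1$ solution on a bounded interval $[a,b]$ satisfies
\begin{equation}\label{duhamel}
u=S(t-b)u(b)+\cD F(u).
\end{equation}

\subsection{Basic lemmas}
We quote the Strichartz estimate \eqref{str} (see \cite{KT}), the maximal function estimate \eqref{max} of \cite{KR,KPV91}, and the smoothing estimates \eqref{sm1}, \eqref{sm2} of \cite{KPV91,KPV93}. They are also collected in \cite[Section 2]{BWX}.

\begin{lem}\label{classical}
Let $4\le p<\infty$. Then
\begin{align}
\|S(t)\varphi\|_{L_t^4L_x^\infty}&\lesssim\|\varphi\|_{L^2},\label{str}\\
\|M\varphi\|_{L^p}&\lesssim\|D^{\frac12-\frac1p}\varphi\|_{L^2},\label{max}\\
\|\pd_xS(t)\varphi\|_{L_x^\infty L_t^2}&\lesssim\|D^{\frac12}\varphi\|_{L^2},\label{sm1}
\end{align}
and, for bounded $I$,
\begin{equation}\label{sm2}
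\Big\|D^{\frac12}\int_IS(-s)G(s)\dd s\Big\|_{L^2}+\|\pd_x\cD G\|_{L_x^\infty L_t^2}\lesssim\|G\|_{L_x^1L_t^2}.
\end{equation}
\end{lem}

Estimate \eqref{max} is often stated only for $p=4$. The case $p>4$ follows from the Hardy--Littlewood--Sobolev inequality, since $M\varphi\lesssim|x|^{\alpha-1}*M(D^\alpha\varphi)$ with $\alpha=\frac14-\frac1p$.

The inhomogeneous form of \eqref{max} is also known; see \cite[Lemma 2.3]{BWX} and the references there. As it is less standard, we include a short derivation, in the spirit of \cite{CK}.

\begin{lem}\label{retarded}
If $4\le p<\infty$ and $I$ is bounded, then
\[
\|\cD G\|_{L_x^pL_t^\infty}\lesssim\|G\|_{L_t^1L_x^2}+\|G\|_{L_x^1L_t^2}.
\]
\end{lem}

\begin{proof}
Normalize the right side to be $1$, and let $f(t)=S(-t)\cD G(t)$. Then $f(b)=0$ and $\|f'\|_{L_t^1L_x^2}\le1$, and \eqref{sm2} gives $\|f\|_{L_t^\infty H_x^{1/2}}\lesssim1$. For $N=1,2,4,\dots$, let $f_N$ be the part of $f$ with frequencies $N\le1+|\xi|<2N$. For fixed $(t,x)$, the fundamental theorem of calculus applied to $s\mapsto|(S(t)f_N(s))(x)|^p$ yields
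\[
|S(t)f_N(t)|^p\le p\int_I\big(Mf_N(s)\big)^{p-1}Mf_N'(s)\dd s .
\]
The right side does not depend on $t$. Integrating in $x$, and using H\"older's inequality and \eqref{max}, we get
\[
\|S(t)f_N(t)\|_{L_x^pL_t^\infty}^p\lesssim\big(N^{-\frac1p}\big)^{p-1}N^{\frac12-\frac1p}=N^{-\frac12}.
\]
Now take $p$-th roots and sum over $N$.
\end{proof}

\subsection{The work space}
Define
\begin{align*}
\|u\|_{Y(I)}&=\|u\|_{L_t^4L_x^\infty}+\|u\|_{L_x^{2\si}L_t^\infty}+\|u\|_{L_x^{4\si-4}L_t^\infty},\\
\|u\|_{X(I)}&=\|u\|_{L_t^\infty H_x^{1/2}}+\|u_x\|_{L_x^\infty L_t^2}+\|u\|_{Y(I)},\\
\|G\|_{Z(I)}&=\|G\|_{L_t^1L_x^2}+\|G\|_{L_x^1L_t^2}.
\end{align*}
Let $X(I)$ be the Banach space of all $u\in C(I;H^{1/2})$ with $\|u\|_{X(I)}<\infty$. The hypothesis $\si\ge2$ says exactly that the exponents $2\si$ and $4\si-4$ are at least $4$.

\begin{lem}\label{linear}
There is $C_0\ge1$, independent of $I$, with the following property. If $\varphi\in H^{1/2}$ and $G\in Z(I)$, then $S(t)\varphi$ and $\cD G$ belong to $X(I)$, and
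\[
\|S(t)\varphi\|_{X(I)}\le C_0\|\varphi\|_{H^{1/2}},\qquad\|\cD G\|_{X(I)}\le C_0\|G\|_{Z(I)}.
\]
Moreover, $\|\cD G(t)\|_{H^{1/2}}\to0$ as $t\to b$.
\end{lem}

\begin{proof}
By \eqref{sm2}, $\|\int_JS(-s)G(s)\dd s\|_{H^{1/2}}\lesssim\|G\|_{Z(J)}$ for bounded intervals $J\subset I$. By dominated convergence, the right side tends to zero when $J$ shrinks to a point or moves off to infinity. This gives the continuity of $\cD G$ and its limit at $b$.

For bounded $I$ the estimates are Lemmas \ref{classical} and \ref{retarded}; the $L_t^4L_x^\infty$ bound for $\cD G$ comes from \eqref{str} and Minkowski's inequality. For $b=\infty$, apply them to $\mathbf 1_{\{t\le n\}}G$, which converges to $G$ in $Z(I)$ as $n\to\infty$.
\end{proof}

The next lemma is what allows large final data.

\begin{lem}[Smallness at infinity]\label{small}
If $V\in H^1$, then $\|S(t)V\|_{Y([T,\infty))}\to0$ as $T\to\infty$.
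\end{lem}

\begin{proof}
The $L_t^4L_x^\infty$ norm tends to zero by \eqref{str}. For every Schwartz function $\psi$ and $t>0$, the Sobolev and dispersive inequalities give
\[
\|S(t)V\|_{L^\infty}\lesssim\|V-\psi\|_{H^1}+t^{-\frac12}\|\psi\|_{L^1}.
\]
Hence $\sup_{t\ge T}|S(t)V(x)|\to0$ for every $x$. This supremum is at most $MV(x)$, and $MV\in L^{2\si}\cap L^{4\si-4}$ by \eqref{max}. Dominated convergence completes the proof.
\end{proof}

\section{Nonlinear Estimates}

\subsection{The difference estimate}
In the following lemma, only one of the two functions needs a quantitative bound in $X(I)$. This matters in the proof of uniqueness.

\begin{lem}\label{nonlinear}
For every $R>0$ there is $\de\in(0,1]$, independent of $I$, such that the following holds. If $u,v\in X(I)$ satisfy
\begin{equation}\label{hyp}
\|u\|_{Y(I)}\le4\de,\qquad\|v\|_{Y(I)}\le4\de,\qquad\|v\|_{X(I)}\le R,
\end{equation}
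then $F(u),F(v)\in Z(I)$ and
\begin{equation}\label{contract}
\|\cD F(v)\|_{X(I)}\le\de,\qquad\|\cD F(u)-\cD F(v)\|_{X(I)}\le\tfrac12\|u-v\|_{X(I)}.
\end{equation}
If in addition $u=S(t)\varphi+\cD F(u)$ and $v=S(t)\psi+\cD F(v)$ with $\varphi,\psi\in H^{1/2}$, then
\begin{equation}\label{lip}
\|u-v\|_{X(I)}\le2C_0\|\varphi-\psi\|_{H^{1/2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=|u|+|v|$, so that $\|\rho\|_{Y(I)}\le8\de$. For any functions $g$ and $k$, H\"older's inequality gives
\begin{align*}
\|\rho^{2\si-1}gk\|_{L_x^1L_t^2}&\le\|\rho\|_{L_x^{2\si}L_t^\infty}^{2\si-1}\|g\|_{L_x^{2\si}L_t^\infty}\|k\|_{L_x^\infty L_t^2},\\
\|\rho^{2\si-1}gk\|_{L_t^1L_x^2}&\le\|\rho g\|_{L_t^2L_x^\infty}\|\rho^{2\si-2}k\|_{L^2_{t,x}}\\
&\le\|\rho\|_{L_t^4L_x^\infty}\|g\|_{L_t^4L_x^\infty}\|\rho\|_{L_x^{4\si-4}L_t^\infty}^{2\si-2}\|k\|_{L_x^\infty L_t^2}.
\end{align*}
Thus $\|\rho^{2\si-1}gk\|_{Z(I)}\lesssim\de^{2\si-1}\|g\|_{Y(I)}\|k\|_{L_x^\infty L_t^2}$. We have the pointwise bounds $|F(v)|\le\rho^{2\si-1}|v||v_x|$ and
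\[
|F(u)-F(v)|\le\rho^{2\si-1}\big(|u|\,|(u-v)_x|+2\si|u-v|\,|v_x|\big).
\]
Therefore
\[
\|F(v)\|_{Z(I)}\lesssim\de^{2\si}R,\qquad\|F(u)-F(v)\|_{Z(I)}\lesssim\de^{2\si-1}(\de+R)\|u-v\|_{X(I)}.
\]
By Lemma \ref{linear}, \eqref{contract} holds once $\de$ is small in terms of $R$ and $\si$. Under the additional hypothesis we obtain
\[
\|u-v\|_{X(I)}\le C_0\|\varphi-\psi\|_{H^{1/2}}+\tfrac12\|u-v\|_{X(I)},
\]
which is \eqref{lip}.
\end{proof}

\subsection{Arbitrary solutions in the energy space}

\begin{lem}\label{member}
Every $H^1$ solution $u$ on a bounded interval $I=[a,b]$ belongs to $X(I)$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and let $\chi_j=\chi(\cdot-j)$ for $j\in\Z$. Then
\[
\chi_ju=S(t-b)(\chi_ju(b))+\cD G_j,\qquad G_j=\chi_jF(u)+2i\chi_j'u_x+i\chi_j''u.
\]
The spatial support of $G_j$ lies in an interval of fixed length, so $\|G_j\|_{Z(I)}\lesssim_I\|G_j\|_{L^2_{t,x}}$ by the Cauchy--Schwarz inequality. Lemma \ref{linear} gives
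\[
\|\chi_ju\|_{X(I)}\lesssim_I c_j:=\|\chi_ju(b)\|_{H^1}+\|G_j\|_{L^2_{t,x}}.
\]
The functions $u$, $u_x$ and $F(u)$ lie in $L^2(I\times\R)$, we have $u(b)\in H^1$, and the supports of the $\chi_j$ have bounded overlap. Hence $(c_j)\in\ell^2$. Since $u=\chi_ju$ for $x\in[j,j+1]$, it follows that
\[
\|u_x\|_{L_x^\infty L_t^2}\lesssim_I\|c_j\|_{\ell^\infty}<\infty,\qquad\|u\|_{L_x^pL_t^\infty}\lesssim_I\|c_j\|_{\ell^p}<\infty
\]
for $p=2\si$ and $p=4\si-4$. The two remaining norms are finite because $u\in C(I;H^1)$.
\end{proof}

\section{Existence of wave operator}

The map $u(t,x)\mapsto\overline{u(-t,-x)}$ preserves both \eqref{gdnls} and the free equation, so it is enough to treat $t\to+\infty$. Fix $V=V_+\in H^1$, set $R=C_0\|V\|_{H^{1/2}}+1$, and take $\de$ from Lemma \ref{nonlinear}. We reduce the theorem to the following statement at the level of $H^{1/2}$.

\begin{prop}\label{prop}
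There are $T>0$ and $v\in X(I)$, where $I=[T,\infty)$, such that
\begin{equation}\label{fixed}
v=S(t)V+\cD F(v),\qquad\|v\|_{Y(I)}\le2\de,\qquad\|v\|_{X(I)}\le R.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ and $v$ be as in Proposition \ref{prop}.

\smallskip
$\bullet$ \textbf{Step 1: $v$ is an $H^1$ solution satisfying \eqref{final}.}
Put $f(t)=S(-t)v(t)$ for $T\le t<\infty$, and $f(\infty)=V$. By Lemma \ref{linear}, $f$ is continuous from $[T,\infty]$ to $H^{1/2}$.

For $h\in\R$, write $\Delta_hg=g(\cdot+h)-g$. The translate $v(t,x+h)$ satisfies \eqref{fixed} with $V(\cdot+h)$ in place of $V$. Applying \eqref{lip} to this translate and to $v$, we find
\begin{equation}\label{translate}
\|\Delta_hf(t)\|_{H^{1/2}}\le2C_0\|\Delta_hV\|_{H^{1/2}},\qquad T\le t\le\infty.
\end{equation}
Since $\int_\R|e^{ih\xi}-1|^2h^{-2}\dd h=2\pi|\xi|$, Plancherel's theorem shows that for every $g\in H^{1/2}$,
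\begin{equation}\label{H1}
\|g\|_{H^1}^2\sim\|g\|_{H^{1/2}}^2+\int_\R\|\Delta_hg\|_{H^{1/2}}^2\frac{\dd h}{h^2},
\end{equation}
the two sides being finite or infinite together. As $V\in H^1$, \eqref{translate} and \eqref{H1} give $f(t)\in H^1$ for all $t$.

Now apply \eqref{H1} to $g=f(t')-f(t)$, and let $t'\to t$ in $[T,\infty]$. The first term tends to zero, and so does the integrand for each $h\ne0$. By \eqref{translate}, the integrand is at most $16C_0^2h^{-2}\|\Delta_hV\|_{H^{1/2}}^2$, which is integrable. Hence $f$ is continuous from $[T,\infty]$ to $H^1$. This says that $v\in C([T,\infty);H^1)$ and that $v$ satisfies \eqref{final}. By the integral equation in \eqref{fixed}, $v$ solves \eqref{gdnls}.

\smallskip
$\bullet$ \textbf{Step 2: uniqueness.}
Let $u$ be any $H^1$ solution on $[T,\infty)$ that satisfies \eqref{final}, and let $w=u-v$. Then
\[
\varepsilon_b:=\|w(b)\|_{H^{1/2}}\to0\quad\text{as }b\to\infty.
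\]
Fix a finite $b>T$. By Lemma \ref{member}, $u\in X([T,b])$, so we may define
\[
m(a)=\|w\|_{Y([a,b])},\qquad T\le a<b.
\]
Since $w$ is continuous in $(t,x)$, the quantity $\sup_{a\le t\le b}|w(t,x)|$ is continuous in $a$, and it is largest at $a=T$. By dominated convergence, $m$ is continuous and
\[
m(b-)=\|w(b)\|_{L^{2\si}}+\|w(b)\|_{L^{4\si-4}}\lesssim\varepsilon_b,
\]
where the last step is the Sobolev inequality.

If $m(a)\le2\de$, then \eqref{hyp} holds on $[a,b]$. Both $u$ and $v$ satisfy \eqref{duhamel} there, so \eqref{lip} gives the implication
\begin{equation}\label{boot}
m(a)\le2\de\quad\Longrightarrow\quad m(a)\le\|w\|_{X([a,b])}\le2C_0\varepsilon_b .
\end{equation}
For all large $b$ we have $m(b-)<2\de$ and $2C_0\varepsilon_b<2\de$. By \eqref{boot}, $m$ then never takes the value $2\de$, and so $m(T)<2\de$ by continuity. Using \eqref{boot} with $a=T$, we conclude that
\[
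\sup_{T\le t\le b}\|w(t)\|_{H^{1/2}}\le2C_0\varepsilon_b .
\]
Letting $b\to\infty$ gives $u=v$ on $[T,\infty)$.
\end{proof}

It remains to construct $v$.

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{small}, there is $T>0$ such that $\|S(t)V\|_{Y(I)}\le\de$ for $I=[T,\infty)$. Consider the closed ball
\[
B=\big\{v\in X(I):\|v-S(t)V\|_{X(I)}\le\de\big\}.
\]
Every $v\in B$ satisfies $\|v\|_{Y(I)}\le2\de$ and $\|v\|_{X(I)}\le C_0\|V\|_{H^{1/2}}+\de\le R$. By \eqref{contract}, the map $v\mapsto S(t)V+\cD F(v)$ sends $B$ into itself and is a contraction. Its fixed point satisfies \eqref{fixed}.
\end{proof}

\end{document}
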